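\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tG}{\widetilde G}
\newcommand{\der}{\mathrm{der}}
\newcommand{\vdim}{\mathrm{vdim}}
\newcommand{\sdim}{\mathrm{dim}^{\mathrm{sep}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Kneser--Tits over fields of virtual cohomological dimension $\le 2$}
\author{Claude}
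\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius has solved the Kneser--Tits problem over fields of separable dimension $\le 2$. We extend his theorem to fields of \emph{virtual} dimension $\le 2$, which may have orderings, and for classical groups we do not require isotropy. Namely, over such a field $k$ we show that $G(k)/R = 1$ for a semisimple, simply connected group $G$ each of whose factors is isotropic or classical. The one case that we leave open is the Tits index $E_{8,1}^{133}$ over a formally real field that carries a division algebra of degree $8$ and period $2$. In particular, the Kneser--Tits conjecture holds with no exception over the function field of every real surface. The proof combines a local-global principle for norm groups, valid with no hypothesis on the space of orderings, with a norm principle for loops. We also show that $G(k)/R$ is killed by $3$ for trialitarian groups, and we obtain a similar result in type $E_7$.
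\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple, simply connected group over a field $k$. If the indecomposable factors of $G$ are isotropic, then the Kneser--Tits problem asks whether the unipotent radicals of the parabolic $k$-subgroups generate $G(k)$. The obstruction is the Whitehead group $K_1^G(k)$, which Gille \cite[th\'eor\`eme 7.2]{Gil09} identified with the group $G(k)/R$ of $R$-equivalence classes. The latter makes sense for anisotropic $G$ as well, and Gille conjectured that it vanishes whenever $k$ has dimension $\le 2$ \cite[conjecture 9.5.2]{Gil19}. The isotropic case is a recent theorem of \v{C}esnavi\v{c}ius \cite[Theorem 1.1]{Ces26}.

A formally real field has infinite cohomological dimension, so this theorem says nothing about $\mathbb Q$ or $\mathbb R(x,y)$. The natural hypothesis that includes them is that $k(\sqrt{-1})$ have dimension $\le 2$, that is, that $k$ have virtual dimension $\le 2$ (see \S\ref{pp:conv}). Our main result works under this weaker hypothesis. To state it, we write $G \cong \prod \Res_{k'/k}(G')$ with absolutely indecomposable $k'$-groups $G'$.

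\begin{thm}[Theorem \ref{thm:M}]\label{thm:A}
Let $k$ be a field of virtual dimension $\le 2$, and let $G$ be a semisimple, simply connected $k$-group each of whose factors $G'$ is isotropic or classical. If some $G'$ has Tits index $E_{8,1}^{133}$ and its field $k'$ is formally real, assume that $k'$ has no central division algebra of degree $8$ and period $2$. Then
\[
G(k)/R = 1.
\]
In particular, if all the $G'$ are isotropic, then $K_1^G(k) = 1$.
\end{thm}

The proviso is vacuous if $k$ is not formally real, so Theorem \ref{thm:A} contains \cite[Theorem 1.1]{Ces26}. The proviso also holds for the real fields that come from geometry.

\begin{cor}\label{cor:B}
Let $k$ be a field of characteristic $0$ such that $k(\sqrt{-1})$ is a $C_2$ field, for instance, the function field of a surface over a real closed field or of a curve over $\mathbb R(\!(t)\!)$. Then $K_1^G(k) = 1$ for every semisimple, simply connected $k$-group $G$ whose indecomposable factors are isotropic.
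\end{cor}

One would like to have $G(k)/R = 1$ for all $G$ in virtual dimension $\le 2$, and we do not achieve this. Besides the proviso, what remains are the anisotropic exceptional groups. For two of their types we dispose of the prime $2$.

\begin{thm}[Theorems \ref{thm:D4} and \ref{thm:E7}]\label{thm:C}
Let $G$ be an absolutely indecomposable, semisimple, simply connected group over a field $k$. Suppose that either
\begin{enumerate}[label={\upshape(\alph*)}]
\item $G$ is a trialitarian $D_4$ and $k$ has virtual $2$-dimension $\le 2$; or
\item $G$ is an $E_7$ that acquires a parabolic with Levi of type $D_6$ over a separable extension of degree $\le 2$, and $k$ has separable $2$-dimension $\le 2$.
\end{enumerate}
Then $G(k)/R$ is killed by $3$, and it is trivial if $k$ has separable $3$-dimension $\le 1$.
\end{thm}

In characteristic $0$ and cohomological dimension $\le 2$, every $E_7$ is as in (b), see Remark \ref{rem:E7}.

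\subsection{Earlier work}
The results closest to Theorem \ref{thm:A} are the following.
\begin{enumerate}[label=(\alph*)]
\item For isotropic groups over fields that are not formally real, the theorem is that of \cite{Ces26}, which completes \cite[th\'eor\`eme 8.6]{Gil09}. An appendix of Bouthier and Scavia to \cite{Ces26} gives a second proof for the key index $E_{7,1}^{66}$, by showing that its anisotropic kernel has a single $R$-equivalence class.
\item For number fields, the theorem is due to Gille and to Chernousov--Timoshenko, see \cite[th\'eor\`emes 1.3 et 8.3]{Gil09} and \cite{CT99}.
\item Yanchevski\u{\i} \cite{Yan04} studied Whitehead groups of classical type in virtual dimension $\le 2$. We claim no novelty for type $A$ or for isotropic classical groups.
\item Kulshrestha--Parimala \cite{KP08} treated \emph{adjoint} classical groups in virtual dimension $\le 2$. In type $D$ they assume that $k$ and its multiquadratic extensions have the strong approximation property for orderings.
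\end{enumerate}
Over a number field one may prescribe the signs of an element at the real places, whereas over $\mathbb R(x,y)$ one may not. Our main concern is to handle the anisotropic spin groups and the exceptional groups of isotropic rank $1$ over such fields. From \cite{Ces26} we use its list of retract rational groups and the nonexistence of $E_{8,1}^{133}$ over fields that are not formally real. We do not use its treatment of $E_{7,1}^{66}$.

\subsection{Norm groups and orderings}
Suppose first that the absolute Galois group of $k$ is pro-$p$. A maximal torus of a classical group then lies in a proper reductive subgroup $M$, which makes an induction possible, as in Yanchevski\u{\i}'s argument for $SK_1$ \cite{Yan75}. The inductive step requires lifting points of the torus $M/M^\der$ to $R$-trivial points of $M$. This comes down to writing elements of $k^\times$ as products of norms from fields over which a given cocharacter lifts to $M$. Without orderings, this is Gille's computation of the norm group of the variety of Borel subgroups \cite[th\'eor\`eme 6]{Gil01}. In Theorem \ref{thm:N} we prove a local-global principle for such norm groups. Instead of approximating signs, we push a hypothetical counterexample up a tower of finite extensions whose union has virtual dimension $\le 1$, where it contradicts Scheiderer's Hasse principle \cite{Sch96}.

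\subsection{A norm principle for loops}
To return to an arbitrary $k$, we descend $R$-triviality along extensions of degree prime to $p$. For classical groups, Chernousov--Merkurjev \cite{CM98} built norm maps on $G(-)/R$ that do this. In Theorem \ref{thm:descent} we give a direct argument that works in every characteristic and also applies to trialitarian groups. It runs Gille's proof of the norm principle \cite{Gil97} on a square instead of a line.

\subsection{Notation and conventions}\label{pp:conv}
Reductive groups are connected. An absolutely indecomposable group is \emph{classical} if it is of type $A$, $B$, $C$, or nontrialitarian $D$. Simple roots are numbered as in \cite{Bou}, and Tits indices are named as in \cite{Tit66}.

We let $\cO$ be the semilocal ring of $\bP^1_k$ at $\{0,\infty\}$. A \emph{path} in a $k$-group $G$ is a $\gamma \in G(\cO)$, and it \emph{joins} $\gamma(\infty)$ to $\gamma(0)$. The elements joined to $1$ form a normal subgroup $RG(k) \subset G(k)$, with quotient $G(k)/R$. This quotient commutes with products and with restrictions of scalars.

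For a prime $p$, a field is \emph{$p$-special} if its absolute Galois group is pro-$p$. We write $k_p \subset k^s$ for the fixed field of a Sylow $p$-subgroup of $\mathrm{Gal}(k^s/k)$. We write $\sdim_p(k)$ for Gille's separable $p$-dimension, which equals $\mathrm{cd}_p(k)$ unless $p = \mathrm{char}(k)$, see \cite[\S4.4]{Ces26}. The \emph{virtual $p$-dimension} $\vdim_p(k)$ is $\mathrm{cd}_p(k(\sqrt{-1}))$ if $k$ is formally real and is $\sdim_p(k)$ otherwise. The \emph{virtual dimension} is its supremum over $p$. We use two facts about these notions.
\begin{enumerate}[label=(\roman*)]
\item If $\vdim_p(k) \le 2$, then $\vdim_p(F) \le 2$ for every separable algebraic extension $F/k$. See \cite[Remark 4.5]{Ces26} and, when $k$ is formally real but $F$ is not, \cite{Ser65}.
\item (Suslin, Gille \cite[th\'eor\`eme 7]{Gil00}.) If $\sdim_p(k) \le 2$, then the reduced norm of a central simple algebra of $p$-power index over a finite separable extension of $k$ is surjective.
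\end{enumerate}
Over a finite field, semisimple, simply connected groups are quasi-split and have trivial $G(k)/R$ \cite[Theorem 2.7]{Ces26}. We therefore assume throughout that $k$ is infinite.

\section{Reducing to tori}

We will show $R$-triviality one maximal torus at a time. This section collects the facts that permit this.

\subsection{Generic elements}\label{pp:generic}
A reductive $k$-group $G$ is unirational \cite[Theorem 18.2]{Bor91}, so $RG(k)$ is Zariski dense in $G$. Thus every $R$-equivalence class meets every dense open of $G$. In particular, every class contains an element that lies in a maximal $k$-torus. If $G$ is rational, then $G(k)/R = 1$. Since the variety of maximal tori is rational \cite[expos\'e XIV, th\'eor\`eme 6.1]{SGA3}, the group $G$ is rational as soon as its generic maximal torus is.

\begin{lemma}\label{lem:envelope}
Let $G$ be an absolutely indecomposable, semisimple, simply connected $k$-group of type $A_{n-1}$ or of nontrialitarian type $D_n$. Set $m = n$ in the first case and $m = 2$ in the second.
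\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a rational reductive $k$-group $H$ with $H^\der = G$ whose maximal tori are rational.
\item For a maximal $k$-torus $T \subset G$ and a $g \in T(k)$, we have $g^m \in RT(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu \subset G$ be the center in type $A$ and the kernel of the vector representation in type $D$. Embed $\mu$ into a torus $S$ of rank $1$: we take $S = \Gm$, except in outer type $A$, where $S$ is the norm one torus of the associated quadratic extension. Set $H = (G \times S)/\mu$. This is a general linear, a unitary, or a special Clifford group.

Let $T_H$ be a maximal torus of $H$ over an extension of $k$. The character lattice of $T_H$ in type $A$, and that of $T_H/\Gm$ in type $D$, is $\bZ^n$ with the Galois group acting by signed permutations. A torus with such a lattice is a product of restrictions of scalars of tori of rank $1$, so it is rational. In type $D$, the torus $T_H$ is birational to $\Gm \times T_H/\Gm$ by Hilbert's Theorem 90. Thus $T_H$ is always rational, and \S\ref{pp:generic} gives (a).

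For (b), take $T_H = TS$. The $m$-th power map of $T$ factors through $T/\mu = T_H/S$, hence through the rational torus $T_H$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $G$ be an absolutely indecomposable, semisimple, simply connected $k$-group of type $B_n$ \textup{(}resp., $C_n$\textup{)}. Every maximal $k$-torus $T \subset G$ lies in a semisimple, simply connected $k$-subgroup of nontrialitarian type $D_n$ \textup{(}resp., of geometric type $A_1^n$\textup{)}.
\end{lemma}

\begin{proof}
The long roots form a closed, Galois stable subsystem of the indicated type. The corresponding $k$-subgroup is simply connected because the short coroots generate the coroot lattice. For $B_4$, the Galois group acts through $W(B_4)$, so this subgroup is not trialitarian.
\end{proof}

\section{A norm principle for loops}

Let $\tG$ be a reductive $k$-group with derived group $G$, let $\nu\colon \tG \to Q = \tG/G$ be the quotient map, and let $F/k$ be a finite separable extension. We use two results on torsors.
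\begin{enumerate}[label=(T\arabic*)]
\item For a field $K$, a torsor over $\bP^1_K$ under a reductive $K$-group is generically trivial if it is trivial at $\infty$ \cite[th\'eor\`eme 3.8]{Gil02}.
\item Over a regular semilocal domain that contains an infinite field, a generically trivial torsor under a reductive group is trivial \cite{FP15}.
\end{enumerate}
The general position argument in the next lemma is the one behind Gille's norm principle \cite{Gil97}.

\begin{lemma}\label{lem:rescale}
Let $K$ be $k$ or $k(t)$. Let $h \in \tG(F \otimes_k K(s))$ be regular at $s = 0$ and $s = \infty$, with $h(\infty) = 1$. For a suitable $c \in F^\times$, the element
\[
q(s) = N_{F/k}\big(\nu(h(cs))\big) \in Q(K(s))
\]
lies in $\nu(\tG(K(s)))$.
\end{lemma}

\begin{proof}
For a $k$-embedding $\sigma\colon F \to \overline K$, let $\Sigma_\sigma \subset \overline K{}^\times$ be the finite set of points at which $\sigma(h)$ is not regular. Since $F^\times$ is Zariski dense in $\Res_{F/k}(\Gm)$, we may choose $c$ so that the sets $\sigma(c)^{-1}\Sigma_\sigma$ are pairwise disjoint.

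Let $x \in \bP^1_K$ be a closed point, let $\cO_x$ be the completed local ring at $x$, and let $K_x$ be its fraction field. Then $F \otimes_k \cO_x = \prod_y \cO_y$, where $y$ ranges over the points above $x$ and each $\cO_y$ is finite \'etale over $\cO_x$. The geometric points above a fixed geometric point of $x$ are indexed by the $\sigma$, and $h(cs)$ is regular at all of them except at most one. Hence $h(cs)$ is regular at every $y$ with at most one exception, and an exceptional $y$ satisfies $\cO_y = \cO_x$. Writing the norm as a product of local norms, we get
\[
q = u \cdot \nu(h_x) \quad \text{with} \quad u \in Q(\cO_x) \quad \text{and} \quad h_x \in \tG(K_x).
\]
Right multiplication by $h_x$ identifies the left $G$-torsors $\nu^{-1}(u)$ and $\nu^{-1}(q)$ over $K_x$. Thus $\nu^{-1}(q)$ extends over every $\cO_x$ and, by patching, over $\bP^1_K$. Near $\infty$ we may keep the extension $\nu^{-1}(q)$, which is trivial at $\infty$ because $q(\infty) = 1$. By (T1), the torsor $\nu^{-1}(q)$ has a $K(s)$-point.
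\end{proof}

\begin{prop}[Gille \cite{Gil97}, Merkurjev \cite{Mer96}]\label{prop:NP}
We have $N_{F/k}(\nu(R\tG(F))) \subset \nu(R\tG(k))$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rescale} with $K = k$ to a path $h$ over $F$ with $h(\infty) = 1$. By (T2), the resulting $q \in Q(\cO)$ lifts to a path $h'$ in $\tG$. Then $h'(0)h'(\infty)^{-1}$ lies in $R\tG(k)$ and lifts $N_{F/k}(\nu(h(0)))$.
\end{proof}

With a second parameter, the same lemma yields relations in $G(k)/R$ itself. In the following statement, the group $H$ need not descend to $k$.

\begin{thm}\label{thm:descent}
Let $G$ be a semisimple $k$-group, $T \subset G$ a maximal $k$-torus, and $F/k$ a finite separable extension. Suppose that $G_F$ is the derived group of a rational reductive $F$-group $H$, and that the maximal torus $T_H \subset H$ containing $T_F$ satisfies $T_H(F)/R = 1$. Then
\[
N_{F/k}\big(T(F) \cap RG(F)\big) \subset RG(k).
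\]
In particular, if $g \in T(k)$ lies in $RG(F)$, then $g^{[F:k]} \in RG(k)$.
\end{thm}

\begin{proof}
We first build a $k$-group that receives $H$. Write $H = (G_F \times S)/\mu$, where $S$ is the maximal central torus of $H$ and $\mu = S \cap G_F$. The norm of the center of $G$ restricts to a central homomorphism $\Res_{F/k}(\mu) \to G$. We set
\[
\tG = \big(G \times \Res_{F/k}(S)\big)/\Res_{F/k}(\mu),
\]
with the antidiagonal embedding. This reductive $k$-group has derived group $G$. The inclusion of $S$ as the tautological factor of $\Res_{F/k}(S)_F$ induces a homomorphism $H \to \tG_F$ that is the identity on $G_F$. It maps $T_H$ into $\widetilde T_F$, where $\widetilde T \subset \tG$ is the maximal $k$-torus that contains $T$.

Let $g \in T(F) \cap RG(F)$. Choose paths $\gamma(t)$ in $T_H$ and $\delta(t)$ in $G_F$ that both join $1$ to $g$. The path $\ell = \gamma\delta^{-1}$ in $H$ is a loop: $\ell(0) = \ell(\infty) = 1$. Since $H$ is rational and $F$ is infinite, by translating we find an isomorphism $\phi$ from an open neighborhood of $1$ in $H$ onto an open of an affine space, with $\phi(1) = 0$. Let $\cO_2$ be the semilocal ring of $\bP^1_k \times \bP^1_k$ at the four points $\{0,\infty\}^2$. The formula
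\[
h(s,t) = \phi^{-1}\left(\frac{\phi(\ell(t))}{1+s}\right)
\]
defines an element of $H(F \otimes_k \cO_2)$, and
\[
h(0,t) = \ell(t), \qquad h(\infty,t) = h(s,0) = h(s,\infty) = 1.
\]
We map $h$ to $\tG$ and apply Lemma \ref{lem:rescale} with $K = k(t)$. By (T2), the resulting element $q(s,t) = N_{F/k}(\nu(h(cs,t)))$ of $Q(\cO_2)$ lifts to some $h' \in \tG(\cO_2)$.

On three sides of the square $q$ equals $1$, so $h'(s,0)$, $h'(\infty,t)$, and $h'(s,\infty)$ are paths in $G$. Hence $h'(0,0)$ and $h'(0,\infty)$ are $R$-equivalent elements of $G(k)$. On the fourth side, $\nu(h'(0,t)) = \nu(N_{F/k}(\gamma(t)))$, where the norm is that of $\widetilde T$. Thus $N_{F/k}(\gamma(t)) \cdot h'(0,t)^{-1}$ is a path in $G$. It joins $h'(0,\infty)^{-1}$ to $N_{F/k}(g)\,h'(0,0)^{-1}$, so $N_{F/k}(g) \in RG(k)$.
\end{proof}

\section{Norm groups in virtual dimension $\le 2$}

In this section, $M$ is a reductive $k$-group whose derived group is simply connected, and $\nu\colon M \to Q = M/M^\der$ is the quotient map. A cocharacter $\mu$ of $Q$ \emph{lifts over} an extension $F/k$ if $\mu_F = \nu \circ \lambda$ for some cocharacter $\lambda$ of $M_F$. Our goal is Corollary \ref{cor:lift}, which is the inductive step of \S\ref{sec:classical}.

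\begin{lemma}\label{lem:X}
Let $\mu\colon \Gm \to Q$ be a $k$-cocharacter.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $M$ is quasi-split, then $\mu$ lifts over $k$.
\item If $\mathrm{char}(k) = 0$, then there is a homogeneous space $X$ under $M$ such that, for every extension $F/k$, the cocharacter $\mu$ lifts over $F$ if and only if $X(F) \neq \emptyset$.
\item If $k$ is real closed, $\mu$ is an isomorphism, and $\mu(c) \in \nu(M(k))$ for some $c < 0$, then $\mu$ lifts over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a maximal torus $T \subset M$, the map $X_*(T) \to X_*(Q)$ is surjective, and its kernel is the coroot lattice. If $T$ lies in a $k$-Borel, then this kernel is a permutation module, so its $H^1$ vanishes. This gives (a).

For (b), call a cocharacter $\lambda$ \emph{minuscule} if $|\langle \alpha, \lambda\rangle| \le 1$ for all roots $\alpha$. Each coset of the coroot lattice contains exactly one Weyl orbit of minuscule cocharacters \cite[chapitre VIII, \S7, no.~3]{Bou}. Thus the minuscule lifts of $\mu$ form a single, Galois stable conjugacy class. We let $X$ be this class.

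Suppose that $\mu$ lifts over $F$. Choose a lift $\lambda$ with values in a maximal split torus $S \subset M_F$ for which $\|\lambda\|^2 = \sum_\alpha \langle \alpha,\lambda\rangle^2$ is minimal. A relative root $a$ has a coroot $a^\vee \in X_*(S)$ \cite[Theorem C.2.15]{CGP15}, and $\nu \circ a^\vee$ is trivial. Our quadratic form is invariant under the reflection in $a$, so
\[
\|\lambda - a^\vee\|^2 = \|\lambda\|^2 - (\langle a,\lambda\rangle - 1)\,\|a^\vee\|^2.
\]
By minimality, $\langle a,\lambda\rangle \le 1$ for every $a$. Hence $\lambda \in X(F)$.

For (c), identify $Q$ with $\Gm$ via $\mu$. By \S\ref{pp:generic}, each element of $M(k)$ is a product of two elements that lie in maximal $k$-tori. So $\nu$ takes a negative value on $T(k)$ for some maximal $k$-torus $T$. This $T$ is a product of copies of $\Gm$, of $\Res_{\overline k/k}(\Gm)$, and of the norm one torus. On factors of the last two kinds, a $k$-character is positive on $k$-points. Thus some odd multiple of $\mu$ lifts to $T$. So does $2\mu$, by adding a geometric lift of $\mu$ to its conjugate. Hence $\mu$ lifts.
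\end{proof}

The next lemma lets us split Brauer classes without losing norms. Part (b) is what we need in the presence of orderings.

\begin{lemma}\label{lem:split}
Let $F$ be an infinite field.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If a central simple $F$-algebra $B$ has a surjective reduced norm, then $F^\times$ is generated by norms from finite separable extensions that split $B$.
\item Suppose that $\mathrm{char}(F) = 0$. Let $K/F$ be a quadratic field extension, and let $B$ be a quaternion $K$-algebra with a surjective reduced norm. Then $F^\times$ is generated by norms from finite extensions $F'/F$ such that $F' \otimes_F K$ splits $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c \in F^\times$. In both parts, the variety $\Nrd^{-1}(c)$ is isomorphic to $\SL_1(B)$, so its rational points are dense, even after restriction of scalars. We may thus choose an $x \in B$ with $\Nrd(x) = c$ that generates a maximal \'etale subalgebra $E$. Each factor of $E$ splits $B$, which proves (a).

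In (b), we also arrange that $\tau = \mathrm{Tr}_{E/F}(x)$ is nonzero. Let $\overline E$ be the conjugate of the $K$-algebra $E$ under $\mathrm{Gal}(K/F)$, and let $y \in \overline E$ correspond to $x$. The semilinear switch of the factors of $E \otimes_K \overline E$ has as its fixed ring a quartic \'etale $F$-algebra $F'$. Since $F' \otimes_F K = E \otimes_K \overline E$ contains $E$, it splits $B$. The elements $x+y$ and $xy+c$ lie in $F'$. Their conjugates are obtained by the substitutions $x \mapsto c/x$ and $y \mapsto c/y$. Since $\tau = (x+y)(xy+c)/(xy)$, we find that
\[
N_{F'/F}(x+y) = c\tau^2 \qquad \text{and} \qquad N_{F'/F}(xy+c) = c^3\tau^2.
\]
Thus the subgroup generated by the norms in question contains $c^2$. As $c$ was arbitrary, it contains all squares, so it contains $\tau^2$, and hence $c$.
\end{proof}

\begin{thm}\label{thm:N}
Suppose that $k$ is $p$-special with $\vdim_p(k) \le 2$, and let $\mu$ be a $k$-cocharacter of $Q$ that lifts over every real closure of $k$. Then $k^\times$ is generated by norms from finite separable extensions over which $\mu$ lifts.
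\end{thm}

\begin{proof}
If $k$ is formally real, then $p = 2$ and we set $i = \sqrt{-1}$. By \S\ref{pp:conv}, reduced norms are surjective over every finite separable extension of $k$ if $k$ is not formally real, and over every finite extension of $k(i)$ otherwise. This is the only consequence of $\vdim_p(k) \le 2$ that we will use.

We first reduce to countable $k$. Given $c \in k^\times$, choose a countable elementary subfield $k_0 \subset k$ that contains $c$ and over which $M$ and $\mu$ are defined. Being $p$-special, being formally real, and the above surjectivity are expressed by sets of first order sentences, so each of them holds for $k_0$ exactly when it holds for $k$. Every ordering of $k_0$ extends to $k$, because anisotropic quadratic forms over $k_0$ stay anisotropic over $k$. So, by Lemma \ref{lem:X} (b) and Tarski's transfer principle, $\mu$ lifts over every real closure of $k_0$. An expression of $c$ as a product of norms over $k_0$ gives one over $k$ by base change. We may therefore assume that $k$ is countable.

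Call a finite separable extension $F/k$ \emph{bad} if $F^\times$ is not generated by norms from finite separable extensions of $F$ over which $\mu$ lifts. Suppose that $k$ is bad. If $F$ is bad and $F^\times$ is generated by norms from some family of finite separable extensions, then, by the transitivity of norms, some member of the family is bad. Lemma \ref{lem:split} thus gives the following.
\begin{itemize}
\item If $k$ is not formally real, then each central simple algebra over a bad $F$ splits over some bad extension of $F$.
\item If $k$ is formally real and $F$ is bad, then each quaternion algebra over $F(i)$ splits over $F'(i)$ for some bad extension $F'/F$. Here we use part (a) if $i \in F$ and part (b) otherwise.
\end{itemize}
Each $F$ has only countably many such algebras. By a diagonal enumeration, we obtain a tower $k = F_0 \subset F_1 \subset \cdots$ of bad fields in which each of these algebras, at each level, is eventually split. Let $\widehat k$ be the union, which is again $p$-special. We claim that $\mu$ lifts over $\widehat k$. Then it lifts over some $F_n$, which contradicts the badness of $F_n$.

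Suppose that $k$ is not formally real, so that $\Br(\widehat k) = 0$. For a finite separable $F/\widehat k$, the group $\Res_{F/\widehat k}(\mu_p)$ is a successive extension of copies of $\mu_p$, because the Galois group is pro-$p$. Hence
\[
\Br(F)[p] = H^2_{\mathrm{fppf}}(\widehat k, \Res_{F/\widehat k}(\mu_p)) = 0.
\]
As $\Br(F)$ is $p$-primary, it vanishes. By Steinberg's theorem \cite[Theorem 1.9]{Ste65}, \cite[\S8.6]{BS68}, the group $M$ is quasi-split over $\widehat k$. Lemma \ref{lem:X} (a) gives the claim.

Suppose that $k$ is formally real, so that all quaternion algebras over $\widehat k(i)$ are split. By Merkurjev's theorem \cite{Mer81}, we have $H^2(\widehat k(i), \bZ/2) = 0$. Since $\widehat k(i)$ is $2$-special, it has cohomological dimension $\le 1$. Over a perfect field $\widehat k$ with this property, Scheiderer \cite{Sch96} proved that a homogeneous space under a connected linear group has a rational point if it has one over every real closure. The real closures of $\widehat k$ are real closures of $k$, so this applies to the $X$ of Lemma \ref{lem:X} (b) and gives the claim.
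\end{proof}

\begin{cor}\label{cor:lift}
Suppose that $k$ is $p$-special with $\vdim_p(k) \le 2$, and that $Q$ is either $\Gm$ or the norm one torus of a cyclic extension $K/k$ of degree $p$. Then
\[
\nu(M(k)) = \nu(RM(k)), \quad \text{that is,} \quad M(k) = RM(k) \cdot M^\der(k).
\]
\end{cor}

\begin{proof}
If $Q = \Gm$, set $K = k$ and $\mu = \mathrm{id}$. Otherwise, let $\sigma$ generate $\mathrm{Gal}(K/k)$, and let $\mu$ be the cocharacter of $Q_K$ with $N_{K/k}(\mu(b)) = b/\sigma(b)$. By Hilbert's Theorem 90, in both cases every $q \in Q(k)$ is of the form $N_{K/k}(\mu(b))$ with $b \in K^\times$.

Let $q \in \nu(M(k))$. It suffices to find such a $b$ that is a product of norms from finite separable extensions $F/K$ over which $\mu$ lifts. Indeed, $q$ is then a product of elements $N_{F/k}(\nu(\lambda(a)))$ with $\lambda$ a cocharacter of $M_F$ and $a \in F^\times$. Since $\lambda(a) \in RM(F)$, Proposition \ref{prop:NP} gives $q \in \nu(RM(k))$.

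Call an ordering of $K$ \emph{obstructed} if $\mu$ does not lift over its real closure. If there are no obstructed orderings, then every $b$ works, by Theorem \ref{thm:N} over $K$. Otherwise, $p = 2$ and $\mu$ is an isomorphism, through which we view $q$ in $K^\times$. By Lemma \ref{lem:X} (c), this $q$ is positive at every obstructed ordering. We take $b = q$ if $K = k$, and $b = 1+q$ if $K \neq k$. In the second case $\sigma(q) = q^{-1}$, so indeed $b/\sigma(b) = q$. In both cases $b$ is positive at every obstructed ordering.

Now $b$ is the norm of $x$ from the \'etale $K$-algebra $K[x]/(x^2+b)$. No obstructed ordering extends to a factor of this algebra, so $\mu$ lifts over all the real closures of its factors. Theorem \ref{thm:N} over these factors expresses $x$, and hence $b$, as a product of norms of the required kind.
\end{proof}

\section{Classical groups, isotropic or not}\label{sec:classical}

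We first treat $p$-special fields and then descend by Theorem \ref{thm:descent}.

\begin{prop}\label{prop:special}
Let $k$ be $p$-special with $\vdim_p(k) \le 2$, and let $G$ be a semisimple, simply connected $k$-group. Suppose that the geometric factors of $G$ are all of type $A$, or that $p = 2$ and they are all of type $A$ or $D$. Then $G(k)/R = 1$.
\end{prop}

\begin{proof}
We induct on $\dim(G)$, for all such fields at once. The hypotheses on $k$ pass to finite separable extensions, so we may assume that $G$ is absolutely indecomposable, of type $A_{n-1}$ with $n \ge 2$ or of type $D_n$ with $n \ge 4$. By \S\ref{pp:generic}, it suffices to embed each maximal $k$-torus $T \subset G$ into a reductive $k$-subgroup $M$ with $M(k)/R = 1$.

The Galois group acts on the roots of $T$ through a $p$-group $\Gamma$. In suitable standard coordinates $e_1, \dotsc, e_n$, it acts by permutations up to a common sign in type $A$, and by signed permutations in type $D$. In either case, $\Gamma$ acts on $\{1,\dotsc,n\}$. If this action is intransitive, we partition the set into two nonempty stable parts. If it is transitive, then a point stabilizer lies in a normal subgroup of index $p$, whose orbits give a partition into $p$ parts that $\Gamma$ permutes cyclically. The roots whose two indices lie in the same part form a proper, closed, $\Gamma$-stable subsystem. We let $M \supset T$ be the corresponding reductive $k$-subgroup.

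In type $A$, the group $M$ is geometrically a Levi subgroup, so $M^\der$ is simply connected. The cocharacter lattice of $Q = M/M^\der$ consists of the integer vectors, indexed by the parts, whose sum is $0$. If there are two parts, then $Q$ has rank $1$. If there are $p > 2$ parts, then $\Gamma$ involves no signs, so $Q$ is the norm one torus of a cyclic extension of degree $p$. A nonsplit torus of rank $1$ exists only if $p = 2$, so Corollary \ref{cor:lift} applies in all cases. By induction, $M^\der(k)/R = 1$, so $M(k)/R = 1$.

In type $D$, there are two parts, of sizes $a \le b$. If $a = 1$, then $M$ is geometrically a Levi subgroup with $Q$ of rank $1$, and we conclude in the same way. If $a \ge 2$, then $M$ is semisimple of geometric type $D_a \times D_b$, and its coroot lattice has index $2$ in $X_*(T)$. Thus $M = M'/\mu_2$ with $M'$ simply connected. The group $M_1 = (M' \times \Gm)/\mu_2$ has derived group $M'$, and $M_1/M' \cong \Gm$. By Corollary \ref{cor:lift} and induction, $M_1(k)/R = 1$. The kernel of $M_1 \to M$ is $\Gm$, so $M_1(k) \to M(k)$ is surjective, and $M(k)/R = 1$.
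\end{proof}

\begin{thm}\label{thm:classical}
Let $G$ be an absolutely indecomposable, semisimple, simply connected, classical $k$-group. In type $A$, assume that $\vdim_p(k) \le 2$ for each prime $p$ whose square divides the index of the underlying central simple algebra. In types $B$ and $D$, assume that $\vdim_2(k) \le 2$. Then $G(k)/R = 1$.
\end{thm}

\begin{proof}
By \S\ref{pp:generic}, it suffices to consider $g \in T(k)$ for a maximal $k$-torus $T$. Groups of type $A_1$ are rational, so Lemma \ref{lem:long} reduces us to types $A$ and $D$. Let $m$ and $H$ be as in Lemma \ref{lem:envelope}. The order of $g$ in $G(k)/R$ divides $m$.

Let $p$ be a prime that divides $m$. We claim that $G(k_p)/R = 1$. If $\vdim_p(k) \le 2$, this is Proposition \ref{prop:special}. Otherwise, $G$ is of type $A$ and its algebra has index $1$ or $p$ over $k_p$, so the claim follows from \cite[Theorem 2.7]{Ces26}. Hence $g \in RG(F)$ for some finite separable $F/k$ of degree prime to $p$. By Theorem \ref{thm:descent} applied with $H_F$, we have $g^{[F:k]} \in RG(k)$. So the order of $g$ in $G(k)/R$ is prime to every prime divisor of $m$, and hence is $1$.
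\end{proof}

\section{An $E_{8,1}^{133}$ determines a division algebra of degree $8$}

Among the isotropic groups that we need to consider, only those of Tits index $E_{8,1}^{133}$ have an anisotropic kernel that is not classical. We show that they cannot exist unless the Brauer group is large.

\begin{prop}\label{prop:E8}
Let $k$ be a formally real field with $\vdim_2(k) \le 2$ and $\vdim_3(k) \le 2$. A simply connected $k$-group $H$ of type $E_7$ with trivial Tits class contains $\SL_1(A)/\mu_2$ for some central simple $k$-algebra $A$ of degree $8$ and period $\le 2$. In particular, if there is a $k$-group of Tits index $E_{8,1}^{133}$, then $k$ has a central division algebra of degree $8$ and period $2$.
\end{prop}

\begin{proof}
The anisotropic kernel of an $E_{8,1}^{133}$ has trivial Tits class, see the proof of \cite[Proposition 5.8]{Ces26}. Moreover, $\SL_1(A)$ is anisotropic only if $A$ is a division algebra. So the last claim follows from the first.

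Let $H_0$ be the split simply connected group of type $E_7$, and set $K = k(\sqrt{-1})$. Serre's Conjecture II holds for $H_0$ by \cite{Gil01} and \cite{Che03}, so $H^1(K,H_0)$ is trivial and $H_K$ is split. The restriction of scalars of the flag variety of $H_K$ is rational, so some $K$-Borel is opposite to its Galois conjugate. Their intersection descends to a maximal $k$-torus $T \subset H$. It splits over $K$, and the conjugation of $K/k$ acts on $X^*(T)$ by $-1$.

We now build a torus of the same kind in $H_0$. Realize the roots of a split maximal torus in $\mathbb Q^8$ as the vectors $e_i - e_j$ and the vectors $\frac12\sum \pm e_i$ with four plus signs. Let $\vartheta$ be the inner involution of $H_0$ that fixes this torus and acts by $1$ on the root spaces of the first kind and by $-1$ on those of the second. Its fixed group is connected because $H_0$ is simply connected, so it is $\SL_8/\mu_2$. The nonconstant rows of a normalized Hadamard matrix of order $8$ give seven pairwise orthogonal roots of the second kind. The corresponding subgroups $\SL_2$ commute, and $\vartheta$ acts on each by conjugation by $\mathrm{diag}(1,-1)$. Their subgroups $\mathrm{SO}_2$ generate a maximal $k$-torus $T_0 \subset H_0$. It splits over $K$, the conjugation of $K/k$ acts on $X^*(T_0)$ by $-1$, and $\vartheta$ acts on $T_0$ by inversion. Thus $T_0[2] \subset \SL_8/\mu_2$.

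The pairs $(H,T)$ and $(H_0,T_0)$ have the same root datum with its Galois action, so they differ by a torsor under $T_0/Z$, where $Z$ is the center of $H_0$. The class of this torsor in $H^2(k,Z)$ vanishes because the Tits class of $H$ does, so the torsor lifts to $T_0$. Since $H^1(k,T_0)$ is killed by $2$, it reduces further to $T_0[2]$. Hence $H$ is the twist of $H_0$ by an $(\SL_8/\mu_2)$-torsor. It therefore contains the corresponding twist $\SL_1(A)/\mu_2$, where $[A]$ is the image of the torsor in $H^2(k,\mu_2)$.
\end{proof}

\section{The triviality of $G(k)/R$}

We now prove Theorem \ref{thm:A} in a form that records which primes matter. It contains the finer statement \cite[Theorem 7.1]{Ces26} as well.

\begin{thm}\label{thm:M}
Let $G \cong \prod \Res_{k'/k}(G')$ be a semisimple, simply connected group over a field $k$ such that each absolutely indecomposable $G'$ is isotropic or classical. Assume the following for each $G'$.
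\begin{enumerate}[label={\upshape(\roman*)}]
\item If $G'$ is of type $A$, then $\vdim_p(k) \le 2$ for each prime $p$ whose square divides the index of its central simple algebra.
\item If $G'$ is anisotropic of type $B$ or $D$, or is of nontrialitarian type $D$ with a central simple algebra of index $\ge 8$, then $\vdim_2(k) \le 2$.
\item If $G'$ has Tits index ${}^2E_{6,1}^{35}$, $E_{7,1}^{48}$, $E_{7,1}^{66}$, $E_{8,1}^{91}$, or $E_{8,1}^{133}$, then $\vdim_2(k) \le 2$.
\item If $G'$ has Tits index $E_{8,1}^{133}$ and $k'$ is formally real, then $\vdim_3(k) \le 2$ and $k'$ has no central division algebra of degree $8$ and period $2$.
\end{enumerate}
Then $G(k)/R = 1$. If all the $G'$ are isotropic, then also $K_1^G(k) = 1$.
\end{thm}

\begin{proof}
The last claim follows from the first by \cite[th\'eor\`eme 7.2]{Gil09}. By \S\ref{pp:conv}, we may assume that $G$ is absolutely indecomposable. By \cite[Theorem 2.7]{Ces26} and the tables of \cite{Tit66}, we have $G(k)/R = 1$ over every field if $G$ is isotropic and
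\begin{itemize}
\item of type $B$, or of nontrialitarian type $D$ with an algebra of index $\le 4$; or
\item exceptional (including trialitarian), with a Tits index other than the five in (iii).
\end{itemize}
The remaining classical groups are covered by Theorem \ref{thm:classical}. The index $E_{8,1}^{133}$ does not occur, by \cite[Proposition 5.8]{Ces26} if $k$ is not formally real and by Proposition \ref{prop:E8} if it is.

We are left with the following four indices. Let $L \subset G$ be a Levi subgroup of a minimal parabolic, and let $\omega$ and $\omega^\vee$ be the fundamental weight and coweight of the circled node.
\[
\begin{array}{c|cccc}
\text{Tits index} & {}^2E_{6,1}^{35} & E_{7,1}^{48} & E_{7,1}^{66} & E_{8,1}^{91} \\ \hline
\text{circled node} & \alpha_2 & \alpha_6 & \alpha_1 & \alpha_1 \\
\text{type of } L^\der & A_5 & A_1 \times D_5 & D_6 & D_7 \\
\langle \omega, \omega^\vee\rangle & 2 & 4 & 2 & 4
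\end{array}
\]
The group $L^\der$ is simply connected, and $L^\der(k)/R = 1$ by Theorem \ref{thm:classical}. The character $\omega$ identifies $L/L^\der$ with $\Gm$. In each case $\omega^\vee$ lies in the coroot lattice, so it is a central $k$-cocharacter of $L$. Thus $\omega(RL(k))$ contains all fourth powers.

Let $c \in \omega(L(k))$. By Corollary \ref{cor:lift} over $k_2$, we have $c \in \omega(RL(F))$ for some separable $F/k$ of odd degree. By Proposition \ref{prop:NP}, we get $c^{[F:k]} \in \omega(RL(k))$, and hence $c \in \omega(RL(k))$. Therefore $L(k) = RL(k) \cdot L^\der(k) = RL(k)$. Finally, by \S\ref{pp:generic}, every class in $G(k)/R$ meets the big cell, which is the product of $L$ with two affine spaces. So $L(k) \to G(k)/R$ is surjective, and $G(k)/R = 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
A $C_2$ field has cohomological dimension $\le 2$, and its finite extensions are $C_2$ \cite[\S II.4.5]{Ser02}. Over such a field every Albert form is isotropic, so a sum of two quaternion classes is a quaternion class. By Merkurjev's theorem, every algebra of period $2$ then has index $2$. Hence, over each finite $k'/k$, an algebra of period $2$ has index $\le 4$, and Theorem \ref{thm:M} applies.
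\end{proof}

\section{Anisotropic groups of types $D_4$ and $E_7$}

For trialitarian groups, the overgroup $H$ of Lemma \ref{lem:envelope} exists only over a cubic extension. This suffices for Theorem \ref{thm:descent}.

\begin{thm}\label{thm:D4}
Let $G$ be a simply connected group of type $D_4$ over a field $k$ with $\vdim_2(k) \le 2$. Then $G(k)/R$ is killed by $3$, and it is trivial if $\sdim_3(k) \le 1$.
\end{thm}

\begin{proof}
Let $g \in T(k)$ for a maximal $k$-torus $T$. The group $G$ becomes classical over a separable $F/k$ of degree $1$ or $3$, so $g \in RG(F)$ by Theorem \ref{thm:classical}. Lemma \ref{lem:envelope} over $F$ and Theorem \ref{thm:descent} give $g^3 \in RG(k)$.

Suppose that $\sdim_3(k) \le 1$, so that the Brauer groups of the finite separable extensions of $k$ have no $3$-torsion. Let $E/k$ be a finite Galois extension that splits $T$, and let $\Gamma$ be a Sylow $3$-subgroup of its Galois group. Then $H^1(\Gamma,E^\times) = H^2(\Gamma,E^\times) = 0$. By \cite[Chapter IX]{Ser79}, the $\Gamma$-modules $E^\times$ and $T(E) = X_*(T) \otimes E^\times$ are cohomologically trivial. Thus the torsion group $T(k)/N_{E/k}(T(E))$ has no $3$-torsion. Norms from $T(E)$ lie in $RT(k)$, so the order of $g$ in $G(k)/R$ is prime to $3$, and hence is $1$.
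\end{proof}

To reduce type $E_7$ to types $D_4$ and $D_6$, we intersect a subgroup with a generic conjugate. We borrow this idea from the appendix of Bouthier and Scavia to \cite{Ces26}, where it is used inside $D_6$.

\begin{lemma}\label{lem:factor}
Let $G$ be a simply connected group of type $E_7$ over a field $k$ with $\sdim_2(k) \le 2$. Let $H \subset G$ be a $k$-subgroup that over $k^s$ is the derived group of a Levi subgroup of type $D_6$. There is a dense open $\Omega \subset G$ such that each $g \in \Omega(k)$ lies in $J(k) \cdot H(k)$ for some simply connected $k$-subgroup $J \subset G$ of type $D_4$.
\end{lemma}

\begin{proof}
We begin over $k^s$. Choose a maximal torus $T$ and simple roots so that the roots of $H$ are those orthogonal to the highest root $\theta$. Then $H$ is the kernel of the character $\theta$ of $Z_G(\theta^\vee)$. Let $S \subset H$ be the torus of rank $3$ generated by $\alpha_2^\vee$, $\alpha_5^\vee$, $\alpha_7^\vee$, and set $J_0 = Z_G(S)^\der$. This group is simply connected of type $D_4$, with simple roots
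\[
\alpha_1, \qquad \alpha_3, \qquad \alpha_2+\alpha_3+2\alpha_4+\alpha_5, \qquad \alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7.
\]
Its central node is $\alpha_1$ and its highest root is $\theta$. The schematic intersection $B = J_0 \cap H$ is the kernel of the fundamental weight $\theta$ on $Z_{J_0}(\theta^\vee)$, so $B \cong \SL_2^3$. We claim that, for $j$ in a dense open of $J_0$,
\begin{enumerate}[label=(\arabic*)]
\item the product map $H \times J_0 \times H \to G$ is smooth at $(1,j,1)$; and
\item the group $B \cap jBj^{-1}$ is finite.
\end{enumerate}

For (1), we need $\mathfrak h + \mathfrak j_0 + \Ad(j)\mathfrak h = \mathfrak g$. The left side contains $\mathrm{Lie}(T)$, since every simple coroot of $G$ lies in $H$ or in $J_0$. Consider an orbit of the Weyl group of $J_0$ on the roots outside $J_0$. The sum $V$ of its root spaces is a $J_0$-submodule of $\mathfrak g$. If the orbit is a single root, then that root is orthogonal to $\theta$, and $V \subset \mathfrak h$. Otherwise, the orbit restricts to the eight weights of a minuscule representation of $J_0$. In suitable coordinates, these are $\pm e_1, \dotsc, \pm e_4$, and $\theta = e_1+e_2$. Then $V \cap \mathfrak h$ has the weights $\pm e_3, \pm e_4$, which a Weyl element carries to $\pm e_1, \pm e_2$. So the open condition $(V \cap \mathfrak h) + \Ad(j)(V \cap \mathfrak h) = V$ holds for some $j$, and (1) follows.

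For (2), by semicontinuity, one $j$ suffices. Let $U^\pm \subset J_0$ be the unipotent radicals of the opposite parabolics given by $\theta^\vee$, and take $j = u^-u^+$ with $u^\pm \in U^\pm$. By the uniqueness of the big cell decomposition, $B \cap jBj^{-1}$ centralizes $u^+$ and $u^-$. It thus fixes their images in the quotients of $U^\pm$ by the root groups of $\pm\theta$. Each quotient is the tensor product of the three standard representations of $B$, and we write $v_1, v_2$ for the standard basis of each factor. Let $u^+$ map to $v_1^{\otimes 3} + v_2^{\otimes 3}$. This tensor determines its two pure summands, so the reduced identity component of its stabilizer lies in the diagonal torus. If $u^-$ maps to a tensor with no zero coordinate, then the common stabilizer is finite.

Let $\Omega$ be the intersection of the Galois conjugates of the image of $H \times J_0^\circ \times H$, where $J_0^\circ$ is the open on which (1) and (2) hold. For $g \in \Omega(k)$, smoothness gives $g = h_1jh_2$ with $h_1,h_2 \in H(k^s)$ and $j \in J_0^\circ(k^s)$. Let $D$ be the identity component of the Zariski closure of the $k^s$-points of $H \cap gHg^{-1}$. It is a smooth connected $k$-group, and $D_{k^s}$ contains $h_1Sh_1^{-1}$. This torus is maximal in $D_{k^s}$. Indeed, a larger torus $S' \supset S$ in $H \cap jHj^{-1}$ would lie in $Z_G(S) = J_0 S$, so $S' \cap J_0$ would be a subgroup of $B \cap jBj^{-1}$ of positive dimension, contrary to (2).

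The group $D$ has a maximal $k$-torus, and its maximal tori are conjugate over $k^s$. So $dh_1Sh_1^{-1}d^{-1}$ descends to $k$ for some $d \in D(k^s)$. After replacing $(h_1,h_2)$ by $(dh_1,\, h_2g^{-1}d^{-1}g)$, we may assume that $h_1Sh_1^{-1}$ descends to $k$. Then so does the derived group $J = h_1J_0h_1^{-1}$ of its centralizer.

The $k$-scheme $J \cap gH$ contains the $k^s$-point $h_1jh_1^{-1}$, so it is a torsor under $J \cap H$. The latter is a $k$-form of $\SL_2^3$, hence a product of restrictions of scalars of groups $\SL_1$ of quaternion algebras. Their reduced norms are surjective by \S\ref{pp:conv}, so the torsor is trivial. Thus $g \in J(k) \cdot H(k)$.
\end{proof}

\begin{thm}\label{thm:E7}
Let $G$ be a simply connected group of type $E_7$ over a field $k$ with $\sdim_2(k) \le 2$. Suppose that $G$ has a parabolic with Levi of type $D_6$ over a separable extension $K/k$ of degree $\le 2$. Then $G(k)/R$ is killed by $3$, and it is trivial if $\sdim_3(k) \le 1$.
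\end{thm}

\begin{proof}
If $K = k$, let $H$ be the derived group of such a Levi. Otherwise, the restriction of scalars of the variety of these $K$-parabolics is rational, so one of them is opposite to its Galois conjugate. Their intersection descends to $k$, and we let $H$ be its derived group. By Theorem \ref{thm:classical}, we have $H(k)/R = 1$. By \S\ref{pp:generic} and Lemma \ref{lem:factor}, every class in $G(k)/R$ comes from $J(k)/R$ for a simply connected $J$ of type $D_4$. Theorem \ref{thm:D4} finishes the proof.
\end{proof}

\begin{rem}\label{rem:E7}
The extension $K$ always exists if $k$ has characteristic $0$ and cohomological dimension $\le 2$. Indeed, the Tits algebra of $G$ has period $\le 2$ and index dividing $8$, so by Rowen's theorem \cite{Row78} its index is $\le 4$ over some extension of degree $\le 2$. Over such a field, an $E_7$ whose Tits algebra has index $\le 4$ has a parabolic of the required type, see \cite{Gil01} and the survey \cite{Gil10}.
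\end{rem}

\end{document}
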